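\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Mod}{Mod}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}
\title[Prym varieties of doubly transitive covers]{Monodromy and
endomorphisms of Prym varieties of doubly transitive covers}
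\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\noindent We work over the field $\CC$ of complex numbers. The
endomorphism ring of an abelian variety $A$ is denoted by $\End(A)$, and
the Jacobian of a curve $C$ by $J(C)$. A property holds at a \emph{very
general} point of an irreducible variety if it holds outside a countable
union of proper closed subvarieties.

Let $\pi:Y\to X$ be a cover of degree $n\geq 2$ between smooth connected
projective curves, and let $g$ and $h$ be the genera of $Y$ and $X$. Let
$D\subset X$ be the set of branch points and $k$ its cardinality. The
\emph{index} of a point $b\in D$ is
\[\delta(b)=n-\#\pi^{-1}(b),\]
and $b$ is called \emph{simple} if $\delta(b)=1$. We write
$G\subseteq\mathbf{S}_n$ for the monodromy group of $\pi$, and $N_b$ for
the smallest normal subgroup of $G$ containing the local monodromy at $b$.
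The Prym variety $P$ of $\pi$ is the identity component of the kernel of
the norm map $J(Y)\to J(X)$; thus $P=J(Y)$ when $X=\PP^1$. Its dimension is
\begin{equation}\label{eq:dim}
p=g-h=(n-1)(h-1)+\frac12\sum_{c\in D}\delta(c).
\end{equation}
We always assume that $p>0$, which implies $2h-2+k>0$.

By a \emph{Hurwitz family} through $\pi$ we mean an algebraic family of
covers $Y_s\to X_s$ of constant topological type, with labelled branch
points, over a smooth connected variety $S$, such that $\pi$ is the member
at some point $s_0$ and the induced map $S\to\mathcal{M}_{h,k}$ is
\'etale. Such families exist (\cite{wewers}; see also \cite[\S 2]{lls}).
The fundamental group of $S$ acts on $H^1(P,\QQ)$ through a subgroup of
$\Sp_{2p}(\QQ)$, which we call the \emph{Hurwitz monodromy group}. We show
that a single branch point of small index forces this group to be large.

\begin{thm}\label{thm:main}
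Suppose that there is a point $b\in D$ such that $N_b$ is doubly
transitive and
\begin{equation}\label{eq:hyp}
p>(\delta(b)-1)(n-1).
\end{equation}
Then the Hurwitz monodromy group is Zariski dense in $\Sp_{2p}$. For very
general $s\in S$ we have $\End(P_s)=\ZZ$, and the Hodge conjecture holds
for all powers of $P_s$.

In particular, these conclusions hold for every indecomposable cover with
at least one simple branch point, whatever the genus of $X$ and the
remaining ramification may be.
\end{thm}

The last assertion is a special case of the first, because a primitive
permutation group containing a transposition is the full symmetric group.
It turns out that only the point $b$ needs to move.

\begin{cor}\label{cor:push}
Keep the assumptions of Theorem \ref{thm:main}. Let $T$ be a smooth
connected algebraic curve parametrizing a family of covers of the fixed
curve $X$, of constant topological type and containing $\pi$. Suppose that
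the points of $D\setminus\{b\}$ stay fixed, while the remaining branch
point is not constant. Then the image of $\pi_1(T)$ is Zariski dense in
$\Sp_{2p}$. If the family is defined over a number field, then for each $d$
we have $\End(P_y)=\ZZ$ for all but finitely many algebraic points
$y\in T$ of degree at most $d$.
\end{cor}

\begin{cor}\label{cor:elliptic}
Let $E$ be an elliptic curve and $g\geq 2$. Let $Z\subset\mathcal{M}_g$ be
an irreducible subvariety of dimension $2g-3$ whose members admit
nonconstant maps to $E$. Then the Jacobian of a very general member of $Z$
is isogenous to $E\times A$ with $\End(A)=\ZZ$.
\end{cor}

\begin{rem}\label{rem:cases}
Let $G$ be $\mathbf{S}_n$ or $\mathbf{A}_n$ with $n\geq5$. Then every
$N_b$ is doubly transitive, so we may take for $b$ a branch point of least
index $\delta$. By \eqref{eq:dim}, condition \eqref{eq:hyp} reads
$\sum_c\delta(c)>2(\delta-h)(n-1)$. Besides the case $\delta=1$, it is
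therefore satisfied in each of the following cases:
\begin{enumerate}
\item[(a)] $h\geq\delta$;
\item[(b)] $k>2(n-1)$;
\item[(c)] at least $4\delta$ branch points have index at least $n/2$.
\end{enumerate}
The bounds on $h$ and on the number of branch points in (a) and (c) do not
involve the degree.
\end{rem}

\begin{rem}\label{rem:history}
The action of Hurwitz monodromy on the homology of covers of the line was
studied by Fried \cite{fried} and by Klassen and Kopeliovich \cite{kk}. For
double covers see \cite{acampo}, \cite{bp} and \cite[Theorem 10.1.16]{ks};
cyclic covers with one moving branch point are treated by Rains
\cite{rains}. For general groups, Landesman, Litt and Sawin
\cite[Theorem 1.9]{lls} determine the Zariski closure of the monodromy on
the part of the cohomology attached to an irreducible representation of
dimension $r$, provided that $h>\max(2r+1,r^2)$. Our situation corresponds
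to $r=n-1$. They conjecture that the same answer holds in every genus once
there are enough branch points \cite[Conjecture 1.13]{lls}, and they prove
that there are no nonzero finite orbits when $k>3r^2/\sqrt{h+1}+8r$
\cite[Theorem 1.15]{lls}. They also expect better bounds in terms of the
local monodromy \cite[Remark 1.17]{lls}. Theorem \ref{thm:main} supplies
such a bound, and a simple branch point removes the restrictions on $h$ and
$k$ altogether. Case (b) above gives their conjecture for the standard
representations of $\mathbf{S}_n$ and $\mathbf{A}_n$, $n\geq 5$, with the
bound $2r$.

Qiu \cite[Question 1]{qiu} asks whether, in a maximal family of Jacobians
with a prescribed isogeny factor, the complementary factor is generically
simple. For an elliptic factor over $\CC$ the maximal families have
dimension $2g-3$, and he proves simplicity for $g\leq 14$
\cite[Lemma 4 and Proposition 5]{qiu}. Corollary \ref{cor:elliptic} settles
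this case for all $g$.
\end{rem}

\begin{rem}
Neither hypothesis of Theorem \ref{thm:main} can be dropped. Prym varieties
of dihedral covers of degree $5$ have multiplication by $\QQ(\sqrt5)$,
however large $p$ is. The quartic cover of $\PP^1$ whose branch cycles are
two $4$-cycles and a $3$-cycle has $p=1$ and group $\mathbf{S}_4$, and it
is rigid. We do not claim that \eqref{eq:hyp} is optimal when
$\delta(b)\geq2$, and we prove nothing about the index of the monodromy
group in an arithmetic group.
\end{rem}

Section 2 contains the variational formulas for the differentials on $Y$.
In Section 3 we prove that the variation of Hodge structure $H^1(P_s)$ is
irreducible, even locally on $S$. In Section 4 we identify its monodromy
group and deduce the results above. As in \cite{ll} and \cite{lls}, we use
the derivative of the period map to compare the differentials on the
different sheets of the cover, and we finish with the classification of
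minuscule representations. The new step is Lemma \ref{lem:chain}. It
replaces the stability estimates of those papers by repeated
differentiation with respect to one branch point.

\section{Preliminaries}
From now on the hypotheses of Theorem \ref{thm:main} are in force. We put
\[\delta=\delta(b),\qquad N=N_b,\qquad B=D\setminus\{b\},\qquad r=n-1.\]
Since $1\leq\delta\leq r$, inequality \eqref{eq:hyp} gives
\begin{equation}\label{eq:weak}
p>\delta(\delta-1).
\end{equation}

For $s\in S$ let $H_s\cong H^1(P_s,\CC)$ be the kernel of the trace map
$H^1(Y_s,\CC)\to H^1(X_s,\CC)$, and let $F_s\subset H_s$ be the space of
holomorphic differentials on $Y_s$ of trace zero. Then
$H_s=F_s\oplus\bar F_s$, and both summands are Lagrangian for the cup
product $\langle\ ,\ \rangle$. We fix a connected and simply connected
analytic neighborhood $O$ of $s_0$, and identify all the spaces $H_s$,
$s\in O$, with $H=H_{s_0}$ by parallel transport. Let
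$\eps_s\in\mathfrak{sp}(H)$ be the operator that equals $1$ on $F_s$ and
$-1$ on $\bar F_s$.

A complex subspace $W\subseteq H$ will be called \emph{admissible} if it is
stable under $\eps_s$ for all $s\in O$. In that case
$W=(W\cap F_s)\oplus(W\cap\bar F_s)$. As the trace of $\eps_s$ on $W$ is
continuous in $s$, the numbers
\[w^+(W)=\dim (W\cap F_s),\qquad w^-(W)=\dim (W\cap\bar F_s)\]
are constant, and the spaces $W\cap F_s$ form a holomorphic vector bundle
$W\cap F$. The conjugate $\bar W$ and the annihilator $W^\perp$ under the
cup product are admissible too, and
\begin{equation}\label{eq:perp}
w^\pm(\bar W)=w^\mp(W),\qquad w^+(W^\perp)=p-w^-(W).
\end{equation}

If two differentials $\omega,\eta$ are given by $f_i\,dx$ and $g_i\,dx$ on
the $n$ sheets above a coordinate disc without branch points, we put
$\Tr(\omega\eta)=\sum_i f_ig_i\,dx^2$. This defines a meromorphic quadratic
differential on the base curve.

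\begin{lem}\label{lem:trace}
Let $W$ be admissible and $s\in O$. Then $\Tr(\omega\eta)=0$ for all
$\omega\in W\cap F_s$ and $\eta\in W^\perp\cap F_s$.
\end{lem}
\begin{proof}
Let $\mu$ be a smooth Beltrami differential on $X_s$ vanishing near the
branch points. Since $S$ is \'etale over $\mathcal{M}_{h,k}$, it defines a
tangent vector $v$ to $S$ at $s$. The corresponding deformation of $Y_s$ is
given by the pullback $\tilde\mu$ of $\mu$. Extend $\omega$ to a local
holomorphic section of $W\cap F$. Its derivative $\nabla_v\omega$ lies in
$W$, and so pairs to zero with $\eta$. By the Ahlfors--Rauch formula for
the derivative of the periods \cite{ahlfors,rauch}, the number
$\langle\nabla_v\omega,\eta\rangle$ is a nonzero constant multiple of
\[\int_{Y_s}\tilde\mu\,\omega\eta=\int_{X_s}\mu\Tr(\omega\eta).\]
The last integral thus vanishes for every $\mu$, whence
$\Tr(\omega\eta)=0$.
\end{proof}

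We now let $b$ move and keep $X$ and $B$ fixed. Choose a disc
$\Delta\subset X\setminus B$ around $b$, with coordinate $x$, and put
\[\Omega=\{(x,t)\in (X\setminus B)\times\Delta\mid x\neq t\}.\]
This is a fiber bundle over $\Delta$, so
$\pi_1(\Omega)=\pi_1(X\setminus D)$. Hence $\pi$ extends to an unramified
cover of $\Omega$ with monodromy group $G$, and then to a branched cover
$\mathcal{Y}\to X\times\Delta$ that is smooth over $\Delta$. The fiber
$Y_t$ is a cover of $X$ branched over $B\cup\{t\}$. We take $\Delta$ so
small that this family is induced by a holomorphic map $\Delta\to O$, and
we write $F_t$ and $\eps_t$ accordingly.

The vector field $\partial/\partial t$ on $X\times\Delta$ lifts to a
meromorphic vector field $\xi$ on $\mathcal{Y}$. It is holomorphic except
above the diagonal $x=t$, because the cover is locally a product along
$B\times\Delta$. Let $e_1,\dots,e_l$ be the ramification indices above $b$,
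so that $\sum_j(e_j-1)=\delta$. Along the $j$-th component above the
diagonal we have coordinates $(z,t)$ with $x=t+z^{e_j}$, in which
\begin{equation}\label{eq:xi}
\xi=\frac{\partial}{\partial t}
-\frac{1}{e_jz^{e_j-1}}\,\frac{\partial}{\partial z}.
\end{equation}

Let $\K$ be the field of meromorphic functions on $\Delta$, and let $\F$ be
the $p$-dimensional $\K$-vector space of meromorphic sections of the bundle
$F$ on $\Delta$. In the coordinates above, an element $\omega\in\F$ has the
form $\varphi_j(z,t)\,dz$. Taking the coefficients of
$1,z,\dots,z^{e_j-2}$ in each $\varphi_j$, we obtain a $\K$-linear map
\[a:\F\to\K^{\delta}.\]
We denote by $\partial\omega$ the Lie derivative of $\omega$ along $\xi$.
In other words, $\partial$ differentiates $\omega$ with respect to $t$ on
each sheet, the point of $X$ being held fixed.

\begin{lem}\label{lem:der}
Let $\omega,\eta\in\F$.\\
{\rm(i)} The differential $\partial\omega$ is of the second kind on the
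curves $Y_t$, and its class in $H$ is the derivative of the class of
$\omega$. If $a(\omega)=0$, then $\partial\omega\in\F$.\\
{\rm(ii)} There is a nondegenerate bilinear form $Q$ on $\K^\delta$,
independent of $\omega$ and $\eta$, such that
$\Res_{x=t}\big(\Tr(\omega\eta)/dx\big)=Q(a(\omega),a(\eta))$.
\end{lem}
\begin{proof}
On $Y_t$ the poles of $\partial\omega$ lie above $t$. There \eqref{eq:xi}
gives
\[\partial\omega=\frac{\partial\varphi_j}{\partial t}\,dz
-\frac{\partial}{\partial z}\left(\frac{\varphi_j}{e_jz^{e_j-1}}\right)dz.\]
So there are no residues, and there are no poles if $a(\omega)=0$. Every
homology class of $Y_t$ is represented by a cycle avoiding the fiber over
$t$. Such a cycle can be carried to the nearby curves without changing its
projection to $X$. Differentiating under the integral sign, we see that the
periods of $\partial\omega$ are the derivatives of those of $\omega$. This
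proves (i).

Write $\eta=\psi_j\,dz$. The residue in (ii) is the sum of the residues of
$\omega\eta/dx$ at the points above $t$. The $j$-th point contributes
$1/e_j$ times the coefficient of $z^{e_j-2}$ in $\varphi_j\psi_j$, and this
is a perfect pairing on $\K[z]/(z^{e_j-1})$.
\end{proof}

\begin{lem}\label{lem:theta}
The operators $\theta_t=\partial\eps_t/\partial t$ have square zero and
rank at most $\delta$. They do not vanish identically on any nonempty open
subset of $\Delta$.
\end{lem}
\begin{proof}
Let $\omega$ be a holomorphic section of $F$, and let $\omega'$ be the
derivative of its class. Applying $\partial/\partial t$ to the identities
$\eps_t\omega=\omega$ and $\eps_t\bar\omega=-\bar\omega$, we get
\[\theta_t\omega=(1-\eps_t)\omega'\in\bar F_t,\qquad
\theta_t\bar\omega=0.\]
Hence $\theta_t^2=0$. By Lemma \ref{lem:der}(i), $\theta$ kills the kernel
of $a$, which has codimension at most $\delta$ in $\F$. So the rank is at
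most $\delta$ for general $t$, and therefore for all $t$.

Suppose that $\theta$ vanishes on a disc. Then $F_t$ is constant there, and
so is the polarized Hodge structure on $H^1(Y_t,\ZZ)$. By Torelli's theorem
the curves $Y_t$ are isomorphic to one another, and by the Fischer--Grauert
theorem the family is trivial over a smaller disc. Let $\xi_0$ be a
holomorphic lift of $\partial/\partial t$ from that disc to $\mathcal{Y}$.
By \eqref{eq:xi}, the difference $\xi-\xi_0$ is a meromorphic vector field
on $Y_t$ with exactly $\delta$ poles, counted with multiplicity. Together
with \eqref{eq:weak}, this gives
\[\delta\geq 2g-2\geq 2p-2\geq 2\delta(\delta-1).\]
It follows that $\delta=1$ and $g=1$. But a vector field on a curve of
genus one cannot have a simple pole as its only pole.
\end{proof}

\section{Admissible subspaces and differentials}
Let $V\subset\CC^n$ be the hyperplane of vectors with coordinate sum zero.
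It has dimension $r$, and the standard symmetric bilinear form of $\CC^n$
is nondegenerate on it. Since $N$ is doubly transitive, $V$ is an
irreducible $N$-module.

Let $\tilde\Omega\to\Omega$ be the Galois closure of our cover of $\Omega$.
It is connected, its group is $G$, and a point of $\tilde\Omega$ above
$(x,t)$ determines a numbering of the $n$ points of $Y_t$ above $x$. Let
$\LL\supset\K$ be the field of meromorphic functions on $\tilde\Omega$. The
derivation $\partial_t=\partial/\partial t$ acts on $\LL$ and on
$V_\LL=V\otimes\LL$. Fix a nonzero meromorphic differential $\nu$ on $X$.
Listing the values of $\omega/\nu$ on the $n$ sheets, we get an injective
$\K$-linear map
\[\ev:\F\to V_\LL.\]
Each $\ev(\omega)$ is a $G$-equivariant function on $\tilde\Omega$, and
$\ev(\partial\omega)=\partial_t\ev(\omega)$ whenever $a(\omega)=0$. Given a
$\K$-subspace $\mathcal{E}\subseteq\F$, we write $U(\mathcal{E})$ for the
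$\LL$-span of $\ev(\mathcal{E})$.

\begin{lem}\label{lem:stable}
If $U(\mathcal{E})$ is stable under $\partial_t$, then it equals $0$ or
$V_\LL$.
\end{lem}
\begin{proof}
Let $u=\dim_\LL U(\mathcal{E})$, and choose
$\omega_1,\dots,\omega_u\in\mathcal{E}$ whose images form a basis. The
points where the functions $\ev(\omega_i)$ are holomorphic and have
linearly independent values form the preimage $\tilde\Omega^\circ$ of an
open set $\Omega^\circ\subseteq\Omega$. The complement of
$\tilde\Omega^\circ$ is a proper analytic subset, so $\tilde\Omega^\circ$
is connected. The span of these values defines a $G$-equivariant
holomorphic map $\Phi$ from $\tilde\Omega^\circ$ to the Grassmannian of
$u$-planes in $V$. The hypothesis says that $\partial\Phi/\partial t=0$.

For general $x\in\Delta$ there is a loop $\lambda$ in $\Omega^\circ$ along
which $x$ is constant and $t$ runs once around $x$. It is a meridian of the
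diagonal, hence freely homotopic in $\Omega$ to a loop along which $t$ is
constant and $x$ runs once around $t$. Let $\tau\in G$ be any conjugate of
the local monodromy at $b$. Then some lift of $\lambda$ joins a point
$y\in\tilde\Omega^\circ$ to $\tau y$. As $\Phi$ is constant along this
lift,
\[\tau\Phi(y)=\Phi(\tau y)=\Phi(y).\]
Small translates of $\lambda$ give the same identity at all points near
$y$. By analytic continuation it holds on the whole of
$\tilde\Omega^\circ$. The elements $\tau$ generate $N$, so every value of
$\Phi$ is an $N$-submodule of $V$. Hence $u=0$ or $u=r$.
\end{proof}

For an admissible subspace $W$, let $\F_W\subseteq\F$ be the space of
meromorphic sections of $W\cap F$ on $\Delta$. Its dimension is $w^+(W)$.
We put
\[u(W)=\dim_\LL U(\F_W),\qquad \rho(W)=\dim_\K a(\F_W).\]

\begin{lem}\label{lem:chain}
If $u(W)<r$, then $w^+(W)\leq u(W)\,\rho(W)$.
\end{lem}
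\begin{proof}
If $\omega\in\F_W$ and $a(\omega)=0$, then by Lemma \ref{lem:der}(i) the
differential $\partial\omega$ is holomorphic on the fibers and its class
lies in $W$. That is, $\partial\omega\in\F_W$. We may therefore impose
successively the conditions in
\[\mathcal{E}_i=\{\omega\in\F_W\mid
a(\omega)=a(\partial\omega)=\dots=a(\partial^{i-1}\omega)=0\},
\qquad \mathcal{E}_0=\F_W.\]
By the Leibniz rule, $\mathcal{E}_i$ is a $\K$-subspace, and
$\omega\mapsto a(\partial^i\omega)$ is a $\K$-linear map
$\mathcal{E}_i\to a(\F_W)$. The kernel of this map is $\mathcal{E}_{i+1}$.
Thus
\begin{equation}\label{eq:drop}
\dim_\K\mathcal{E}_i\geq w^+(W)-i\,\rho(W).
\end{equation}

Put $U_i=U(\mathcal{E}_i)$. Both $\mathcal{E}_{i+1}$ and
$\partial\mathcal{E}_{i+1}$ lie in $\mathcal{E}_i$, so both $U_{i+1}$ and
$\partial_tU_{i+1}$ lie in $U_i$. If $U_{i+1}=U_i$, then $U_i$ is stable
under $\partial_t$. Since $\dim U_i\leq u(W)<r$, Lemma \ref{lem:stable}
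then gives $U_i=0$. So the dimensions of the $U_i$ decrease strictly until
they reach zero. For $i=u(W)$ we get $U_i=0$, hence $\mathcal{E}_i=0$, and
the lemma follows from \eqref{eq:drop}.
\end{proof}

\begin{prop}\label{prop:irr}
The only admissible subspaces of $H$ are $0$ and $H$.
\end{prop}
\begin{proof}
Suppose that $W$ is admissible and $0\neq W\neq H$. Replacing $W$ by
$\bar W$ if necessary, we may assume that $w^+(W)\geq w^-(W)$. Then
$w^+(W)>0$ and $w^-(W)<p$. Put $W'=W^\perp$. By \eqref{eq:perp},
\begin{equation}\label{eq:sum}
w^+(W)>0,\qquad w^+(W')>0,\qquad w^+(W)+w^+(W')\geq p.
\end{equation}

By Lemma \ref{lem:trace} we have $\Tr(\omega\eta)=0$ for all
$\omega\in\F_W$ and $\eta\in\F_{W'}$. This means that $U(\F_W)$ and
$U(\F_{W'})$ are orthogonal in $V_\LL$. By Lemma \ref{lem:der}(ii), it also
implies that $a(\F_W)$ and $a(\F_{W'})$ are orthogonal for $Q$. Therefore
\[u(W)+u(W')\leq r,\qquad \rho(W)+\rho(W')\leq\delta.\]
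Both $u(W)$ and $u(W')$ are positive by \eqref{eq:sum}, so both are less
than $r$, and Lemma \ref{lem:chain} applies to $W$ and to $W'$. It shows
first that $\rho(W)$ and $\rho(W')$ are positive, so that each of them is
at most $\delta-1$. It then yields
\[p\leq w^+(W)+w^+(W')\leq(\delta-1)\big(u(W)+u(W')\big)\leq(\delta-1)r,\]
contrary to \eqref{eq:hyp}.
\end{proof}

\section{The monodromy group and the endomorphism ring of $P$}
Let $\h\subseteq\mathfrak{sp}(H)$ be the complex Lie algebra generated by
the operators $\eps_s$, $s\in O$. Proposition \ref{prop:irr} says that $\h$
acts irreducibly on $H$. To identify $\h$ we use the following known
classification (see \cite[\S 3]{serre} and \cite[\S1.3]{deligne79}).

\begin{thm}\label{thm:minuscule}
Let a simple complex Lie algebra act irreducibly on a finite-dimensional
vector space, and suppose that some semisimple element acts with exactly
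two eigenvalues. Then the algebra is classical and the representation is
minuscule. That is, it is an exterior power of the standard representation
of $\mathfrak{sl}_m$, the standard representation of $\mathfrak{sp}_m$ or
$\mathfrak{so}_m$, or a spin or half-spin representation of
$\mathfrak{so}_m$.
\end{thm}

\begin{lem}\label{lem:rank}
Let $\mathfrak{g}$ be a proper subalgebra of $\mathfrak{sp}(H)$ whose
action on $H$ satisfies the hypotheses of Theorem \ref{thm:minuscule}. Then
$p\geq10$, and every nonzero nilpotent element of $\mathfrak{g}$ has rank
at least $p/2$.
\end{lem}
\begin{proof}
The spin representations of $\mathfrak{so}_3$ and $\mathfrak{so}_5$ are the
standard representations of $\mathfrak{sp}_2$ and $\mathfrak{sp}_4$. So the
symplectic representations in the list for which the algebra is not the
full symplectic algebra are $\bigwedge^j\CC^{2j}$ with $j\geq3$ odd, and
certain spin or half-spin representations with $m\geq11$. All of them have
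dimension at least $20$.

The closure of every nonzero nilpotent orbit contains the long root vectors
\cite[Theorem 4.3.3]{cm}, so it suffices to compute the rank of such a
vector. On $\bigwedge^j\CC^{2j}$ the rank is
$\binom{2j-2}{j-1}>\frac14\binom{2j}{j}$. A spin or half-spin
representation is an exterior algebra, or its even or odd part, and a long
root vector acts as multiplication by the product of two generators. Its
rank is a quarter of the dimension.
\end{proof}

\begin{prop}\label{prop:sp}
We have $\h=\mathfrak{sp}(H)$.
\end{prop}
\begin{proof}
An irreducible Lie algebra of operators of trace zero is semisimple. Write
$\h=\bigoplus\h_i$ with $\h_i$ simple, and accordingly
$H=\bigotimes H_i$. A nonzero semisimple element of $\h_i$ has at least two
eigenvalues on $H_i$. Hence a semisimple element of $\h$ with two nonzero
components has at least three eigenvalues on $H$. So each $\eps_s$ lies in
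a single factor $\h_i$. This factor does not depend on $s$, because $O$ is
connected. Thus $\h$ is simple, and Theorem \ref{thm:minuscule} applies to
it.

The operators $\theta_t$ lie in $\h$, being derivatives of an $\h$-valued
function. By Lemma \ref{lem:theta}, $\h$ contains a nonzero nilpotent
element of rank at most $\delta$. If $\h\neq\mathfrak{sp}(H)$, then Lemma
\ref{lem:rank} gives $10\leq p\leq2\delta$. But then $\delta\geq5$, and
\eqref{eq:weak} gives $p>4\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After passing to a finite \'etale cover of $S$, we may assume that the
Zariski closure $M\subseteq\Sp(H)$ of the Hurwitz monodromy group is
connected. Let $\m$ be its Lie algebra, and let $I_j$ be the space of
$M$-invariants in $H^{\otimes j}$. The group $M$ is reductive
\cite[Th\'eor\`eme 4.2.6]{deligne71} and $H$ is self-dual. Hence $\m$
consists exactly of the endomorphisms of $H$ that annihilate every $I_j$
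\cite[Proposition 3.1]{deligne82}.

By the theorem of the fixed part \cite[Theorem 7.22]{schmid}, the Hodge
components of a global flat tensor are flat. So $\eps_s$ preserves $I_j$,
and its action on $I_j$ does not depend on $s$. It follows that
$[\eps_s,\m]\subseteq\m$ and $\eps_s-\eps_{s_0}\in\m$. Therefore
$\h\subseteq\m+\CC\eps_{s_0}$ and $[\h,\h]\subseteq\m$. By Proposition
\ref{prop:sp} we conclude that $M=\Sp(H)$.

For very general $s$ the Mumford--Tate group of $P_s$ contains $M$
\cite[Lemma 4]{andre}. Hence the endomorphisms of $P_s$ commute with
$\Sp(H)$, and $\End(P_s)=\ZZ$. Likewise the Hodge classes on a power of
$P_s$ are the rational $\Sp(H)$-invariants in its cohomology. By the
invariant theory of the symplectic group, these are generated by the
invariants of degree two, which are divisor classes by the Lefschetz
theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:push}]
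Consider the orientation-preserving homeomorphisms of $Y$ that lie over
homeomorphisms of $X$ fixing $D$ pointwise. Let $\Lambda$ be the group of
their classes modulo isotopy through such homeomorphisms. It maps to the
pure mapping class group $\Mod(X,D)$ with finite kernel. Its image in
$\Sp(H)$ contains the Hurwitz monodromy group, and so is Zariski dense.

By Birman's exact sequence \cite[\S4.2]{fm}, the image of the point-pushing
homomorphism $\pi_1(X\setminus B,b)\to\Mod(X,D)$ is a normal subgroup. Let
$\Lambda_0$ be its preimage in $\Lambda$. The Zariski closure of the image
of $\Lambda_0$ is normal in $\Sp(H)$, so it is either finite or all of
$\Sp(H)$. Since $T\to X\setminus B$ is dominant, the image of $\pi_1(T)$
has finite index in $\pi_1(X\setminus B)$. Hence $\pi_1(T)$ acts on $H$
through a subgroup of finite index in $\Lambda_0$, and its image is either
finite or Zariski dense. If it were finite, the theorem of the fixed part
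would make $F$ locally constant on $T$. This is excluded by Lemma
\ref{lem:theta}.

Now let the family be defined over a number field, and fix a prime $\ell$.
The geometric $\ell$-adic monodromy group has the perfect Lie algebra
$\mathfrak{sp}_{2p}$. Under this condition, Cadoret and Tamagawa
\cite[Theorem 1.1]{ct} prove that the Galois image at $y$ is open in the
image of the arithmetic fundamental group of $T$ for all but finitely many
$y$ of degree at most $d$. For such $y$, every endomorphism of $P_y$
commutes with an open subgroup of $\Sp_{2p}(\QQ_\ell)$, and is therefore an
integer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
The covers of $E$ of genus $g$ fall into countably many irreducible
algebraic families of constant topological type, each \'etale over the
space of configurations of its branch points. Translations of $E$ do not
change the covering curve. So a family with $k$ branch points has image of
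dimension at most $k-1$ in $\mathcal{M}_g$. Moreover $k\leq2g-2$, with
equality only if all branch points are simple. The image of one of these
families contains a dense subset of $Z$. This family has $k=2g-2$, and its
image has the same closure as $Z$.

Let $Y\to E$ be one of its members. The conjugates of the local monodromies
are transpositions, and they generate a normal subgroup of the monodromy
group. The orbits of this subgroup define a factorization $Y\to E'\to E$
with $E'\to E$ unramified. The monodromy group of $Y\to E'$ contains a
transitive subgroup generated by transpositions, so it is the full
symmetric group. The branch points of $Y\to E'$ are simple, its Prym
variety $A$ is that of $Y\to E$, and $J(Y)$ is isogenous to $E\times A$.

Moving one branch point of $Y\to E'$ gives a one-parameter subfamily of our
family. By Corollary \ref{cor:push} its monodromy on $H^1(A,\QQ)$ is
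Zariski dense in $\Sp_{2g-2}$, and so is that of the whole family. As in
the proof of Theorem \ref{thm:main}, it follows that $\End(A)=\ZZ$ for a
very general member.
\end{proof}

\end{document}
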